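# Negative-definite fillings of surgeries on knots of genus one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every sufficiently large Dehn surgery on a knot bounds a smooth negative-definite 4-manifold. We show that the slope at which this begins is not bounded by any function of the genus. For the genus-one knot with $p$ full twists in one band and $n$ in the other, the slope tends to $4p$ as $n\to\infty$. No assumption is made on the fundamental group or first homology of the 4-manifolds.

## 1. Introduction

If $K$ is a knot in $S^3$ and $r$ is a positive rational number, the Dehn surgery $S^3_r(K)$ always bounds a 4-manifold with positive-definite intersection form. Whether it also bounds a negative-definite one depends on $r$. (Our 4-manifolds are smooth, compact and oriented, and *negative definite* means only that $b^+=0$.) Owens and Strle [18] took up the problem of deciding which slopes have this property. They showed that if one positive slope has it then so do all larger ones, and they defined

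$$m(K)=\inf\{\,r>0 : S^3_r(K)\text{ bounds a negative-definite 4-manifold}\,\}.$$

They proved that $m$ is a concordance invariant, subadditive under connected sum, and they computed it for torus knots. They also proved that $m(K)\le 4p$ if $K$ can be unknotted by changing $p$ positive crossings and any number of negative ones. For a positive torus knot this bound is four times the genus, which suggests the following question.

**Question 1.** *Is $m(K)$ bounded above by a function of the genus of $K$?*

Heegaard Floer correction terms, the usual obstruction to definite fillings, give little information when the genus is small. If $K$ has genus one, the correction terms of its positive surgeries agree with those of the unknot or the right-handed trefoil [17], so they exclude no slope $r\ge4$. We know of no earlier example of a genus-one knot with $m(K)>4$.

We shall answer Question 1 in the negative, with a sharp constant. For positive integers $p$ and $n$, let $K(p,n)$ be the knot obtained from one component of the Borromean rings by $1/p$ and $1/n$ surgery on the other two. This is the positive double twist knot. It has genus one and Seifert matrix $\left(\begin{smallmatrix}-p&1\\0&-n\end{smallmatrix}\right)$, and it is unknotted by changing $p$ positive crossings.

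**Theorem 2.** *Fix $p\ge1$ and a rational number $r$ with $0<r<4p$. For all sufficiently large $n$, no surgery on $K(p,n)$ with slope in $(0,r]$ bounds a negative-definite 4-manifold. Every surgery with slope at least $4p$ does bound one. In particular,*
$$\lim_{n\to\infty}m(K(p,n))=4p .$$

So for large $n$, a positive integer surgery on $K(p,n)$ has a negative-definite filling if and only if its slope is at least $4p$. We do not determine the exact value of $m(K(p,n))$ for a given $n$.

Theorem 2 comes from a statement about discs. If $\partial W=S^3$ and $D\subset W$ is a smooth, properly embedded disc, write $D\cdot D$ for the square of its class in $H_2(W,\partial W)\cong H_2(W)$. To reach fractional slopes we must allow satellites.

**Theorem 3.** *Fix $p\ge1$ and a satellite pattern $P$ of winding number $w\ge1$. For all sufficiently large $n$, every disc $D$ bounded by $P(K(p,n))$ in a negative-definite 4-manifold with boundary $S^3$ satisfies*
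$$D\cdot D\le-4pw^2 .$$

Connected sum with a fixed knot is a satellite operation, so we can also control both signs at once.

**Corollary 4.** *For every knot $J$ we have $\liminf_n m(J\,\#\,K(p,n))\ge4p$. There are knots of genus two for which $m$ is arbitrarily large on both the knot and its mirror image.*

The proof uses Kronheimer and Mrowka's instantons with a singularity along a surface [12]. A disc of square $-r$ carries an abelian instanton with meridional holonomy $e^{i\theta}$ and energy $r\theta^2$. If the signature of the knot at $e^{2i\theta}$ is $-2$, this instanton is an endpoint of a one-dimensional moduli space. The moduli space must have another end, and that end produces a flat connection on the knot complement with Chern–Simons invariant at most $r\theta^2$.

Arguments of this kind go back to Fintushel and Stern [7] and Furuta [8]. The closest earlier work is that of Daemi and Scaduto [4], who used such moduli spaces with $\theta=\pi/2$ to bound the number of positive double points of an immersed disc. They treated the knots $K(p,n)$ and their connected sums, but for a single $K(p,n)$ their bound never exceeds two. Imori [10] extended their framework to other rational holonomies.

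Two further steps are needed here. The first is to let $\theta$ tend to zero, with $n\theta^2$ large. One flat connection then has Chern–Simons invariant close to $4p\theta^2$, but there are many others, with smaller invariants. The second step removes these by a large holonomy perturbation, of the type used in [2] and [13]. The perturbation can be chosen non-negative, and so it preserves the energy inequality. Section 2 establishes the obstruction for a general knot, and §3 carries out the calculation for satellites of $K(p,n)$.

## 2. Obstructions to discs of small square

Identify $SU(2)$ with the unit quaternions. Fix an integer $N\ge3$, and put $\theta=\pi/N$ and $\alpha=1/(2N)$. We regard an oriented manifold with an oriented codimension-two submanifold as an orbifold with isotropy $\mathbb Z/2N$ along the submanifold. Our connections are $SU(2)$ orbifold connections whose limiting holonomy around small meridians is conjugate to $e^{i\theta}$. These are the singular connections of [12] with parameter $\alpha$.

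In dimension four, define the energy by $\mathcal E(A)=\frac12\int\operatorname{tr}(F_A\wedge F_A)$. It equals $\frac12\|F_A\|^2$ when $A$ is anti-self-dual. On a closed pair $(X,\Sigma)$ a bundle has integer instanton and monopole numbers $k$ and $l$. By [12], the energy and the index of the anti-self-duality operator are

$$\mathcal E=4\pi^2(k+2\alpha l)-\theta^2\,\Sigma\cdot\Sigma,\qquad \operatorname{ind}=8k+4l-3(1-b_1+b^+)+\chi(\Sigma).\tag{1}$$

Let $K$ be a knot and $B_0$ the abelian flat connection on $(S^3,K)$. For a connection $B$ on $(S^3,K)$, let $S(B)$ be the energy on $[0,1]\times S^3$ of a path from $B$ to $B_0$. This is the Chern–Simons functional. By (1) it is well defined modulo $4\pi^2/N=4\pi\theta$. Its downward gradient flow is the anti-self-duality equation.

We perturb $S$ as follows. Let $Q=D^2\times S^1$ be a solid torus disjoint from $K$. Give it positively oriented coordinates $(\rho,\phi_1,\phi_2)$, where $(\rho,\phi_1)$ are polar coordinates on $D^2$ and the angles have period $2\pi$. Let $\zeta(\rho)$ increase from $0$ near the core to $1$ near the boundary, and let $g$ be a smooth, even, $2\pi$-periodic function. If the holonomy of $B$ along $\{z\}\times S^1$ is conjugate to $e^{iv(z)}$, put

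$$\Phi(B)=\frac1\pi\int_{D^2}g(v(z))\,d\zeta\wedge d\phi_1 .$$

The critical points of $S-\Phi$ are the connections which are flat outside $Q$ and are gauge equivalent on $Q$ to

$$\frac{i}{2\pi}\bigl(U\zeta(\rho)\,d\phi_1+V\,d\phi_2\bigr)\tag{2}$$

for constants $U,V$ with $U=g'(V)$; see [2], [13]. The sign and normalization here follow from a direct calculation, which we shall use again: a path $(U(t),V(t))$ of connections (2) has energy

$$\mathcal E=-2\int U\,dV\tag{3}$$

on $[0,1]\times Q$.

Call $\Phi$ *admissible* if

(a) $g\ge0$, and $g$ vanishes near $0$; and

(b) the circles $\{z\}\times S^1$ in $\partial Q$ are null-homologous in $S^3\setminus(K\cup\operatorname{int}Q)$.

In this case $\Phi$ vanishes near $B_0$. Moreover $B_0$ is the only abelian critical point of $S-\Phi$, since at such a point (b) gives $V\in2\pi\mathbb Z$, and hence $U=0$.

We write $\Delta_K$ for the Alexander polynomial and $\sigma_K$ for the Levine–Tristram signature. The right-handed trefoil has $\sigma(-1)=-2$.

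**Proposition 5.** *Suppose that $\Delta_K(e^{2i\theta})\ne0$ and $\sigma_K(e^{2i\theta})=-2$. Suppose that $K$ bounds a disc $D$ of square $-r$ in a negative-definite 4-manifold $W$ with boundary $S^3$, and that $r\theta<2\pi$. Then, for every admissible $\Phi$, the functional $S-\Phi$ has a critical point other than $B_0$ whose critical value lies in $[0,r\theta^2]$ modulo $4\pi\theta$.*

*Proof.* Assume that there is no such critical point. After surgery on loops disjoint from $D$, we may suppose that $b_1(W)=0$. Put $Z=W\cup B^4$. Let $W^+$ be obtained from $(W,D)$ by attaching the cylindrical end $[0,\infty)\times(S^3,K)$.

*The moduli space.* Let $L$ be the orbifold line bundle obtained from the trivial bundle by introducing holonomy $e^{i\theta}$ around $D$. Its real Chern class is $\pm\alpha[D]$. Since $b_1=b^+=0$, it carries an anti-self-dual connection of finite energy, unique up to gauge. This gives a reducible instanton on $E=L\oplus L^{-1}$, asymptotic to $B_0$ and of energy $r\theta^2$.

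Consider the connections on $E$ which differ from this one by a form in a Sobolev space with a small exponential weight. Let $\mathcal B$ be their quotient by the gauge transformations tending to $1$ at infinity. The circle $\operatorname{Stab}(B_0)/{\pm1}$ acts on the Hilbert manifold $\mathcal B$. It fixes the reducible connections and acts freely elsewhere.

Choose a large $t_0$, and a non-decreasing function $\beta(t)$ equal to $0$ for $t\le t_0$ and to $1$ for $t\ge t_0+1$. Let $M\subset\mathcal B$ consist of the connections which are anti-self-dual on $W$ and which satisfy, in temporal gauge on the end,

$$\dot A=-\operatorname{grad}\,(S-\beta(t)\Phi).$$

The condition on $\Delta_K$ says that $H^1$ of the orbifold with coefficients in $\operatorname{ad}B_0$ vanishes. We use three standard analytic facts; see [14, §3] for holonomy perturbations in the singular setting, and [6, Chapter 4], [3], [10] for reducible limits.

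(i) $M$ is the zero set of a smooth, circle-equivariant Fredholm section of a Hilbert bundle over $\mathcal B$.

(ii) A sequence of solutions of bounded energy has a subsequence converging on compact sets, up to gauge, unless an instanton bubbles off. The same holds for translates along the end.

(iii) A solution which remains close enough to $B_0$ on a half-cylinder decays to it exponentially, with uniform constants.

*The index.* At a reducible connection the linearized operator is the sum of a diagonal part and a complex-linear off-diagonal part. The diagonal part is invertible, because $b_1=b^+=0$ and the gauge transformations are based at infinity.

To find the index of the off-diagonal part, first replace $(W,D)$ by $(B^4,F)$, where $F$ is a pushed-in Seifert surface of genus $h$. Now $L^2$ is flat, with meridional holonomy $e^{2i\theta}$, and its cohomology on the boundary vanishes. By [1], the real index is minus the sum of the twisted Euler characteristic and the twisted signature of $B^4\setminus F$. These are $2h$ and $\sigma_K(e^{2i\theta})=-2$ respectively [19], so the index is $2-2h$.

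Next, close up both $(W,D)$ and $(B^4,F)$ with a reversed copy of $(B^4,F)$. Both closed pairs have $k=l=b_1=b^+=0$, and the Euler characteristic of the first surface exceeds that of the second by $2h$. By (1) and additivity, the off-diagonal index on $W^+$ is $2$. Thus $M$ has virtual dimension $2$.

*Compactness.* Along a solution $A$, lift $S(A(t))$ to a real function tending to $0$ at infinity. The total energy is $r\theta^2$, so the flow equation gives

$$r\theta^2=\tfrac12\|F_A\|^2_{L^2(W)}+\int_0^\infty\|\dot A\|^2\,dt+\int_0^\infty\beta'(t)\,\Phi(A(t))\,dt .\tag{4}$$

All three terms are non-negative, the last by (a). A bubble is an instanton on $S^4$ or on its quotient by $\mathbb Z/2N$, so it has energy at least $4\pi^2/2N=2\pi\theta$. This exceeds $r\theta^2$, and therefore no bubbling occurs in (ii).

For $t\ge t_0+1$, put

$$f_A(t)=(S-\Phi)(A(t))=\int_t^\infty\|\dot A\|^2\ \in\ [0,r\theta^2].$$

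We claim that $f_A(t)\to0$ uniformly on $M$. Otherwise there are $\delta>0$, solutions $A_j$ and times $t_j\to\infty$ with $f_{A_j}(t_j)\ge\delta$. We can then choose subintervals of $[t_0+1,t_j]$, with lengths tending to infinity, on which the drop in $f_{A_j}$ tends to zero. By (ii), a subsequence of the translates converges to a constant solution. This is a critical point with value in $[\delta,r\theta^2]$. It is not $B_0$, since $r\theta^2<4\pi\theta$, and so it contradicts our assumption.

It follows that any limit of translates $A_j(t_j+\cdot\,)$ with $t_j\to\infty$ is a critical point with value $0$. By assumption this is $B_0$. So $A(t)$ is uniformly close to $B_0$ for large $t$, and (ii) and (iii) show that $M$ is compact.

*The fixed points.* A reducible connection splits $E$ as $L'\oplus L'^{-1}$, with $L'$ asymptotic to $L$. Since $D$ is connected, $L'$ and $L$ have the same isotropy along $D$. Hence $L'=L\otimes\Lambda$ for an ordinary line bundle $\Lambda$ on $Z$. In the norm given by the definite intersection form, equality of energies reads

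$$|c_1(\Lambda)+c_1(L)|=|c_1(L)|=\alpha\sqrt r<\tfrac12 .$$

So $|c_1(\Lambda)|<1$, and $c_1(\Lambda)$ is a torsion class. There are finitely many such $\Lambda$, and each $L\otimes\Lambda$ carries a unique anti-self-dual connection $A_\Lambda$ of finite energy. When $t_0$ is large, the perturbation vanishes near each $A_\Lambda$.

For large $t_0$ there are no other reducible solutions. To see this, take a sequence of reducible solutions on $L\otimes\Lambda$ with $t_0\to\infty$. On compact sets a subsequence converges to $A_\Lambda$, which already has energy $r\theta^2$. By (4), the integral of $\|\dot A\|^2$ over $[t_0-1,\infty)$ tends to zero. Any limit of translates by times $t\ge t_0$ is then a constant abelian solution, and so equals $B_0$. Thus far enough along the sequence, the solutions lie, for all $t\ge t_0$, in the region where $\Phi$ vanishes. They are therefore anti-self-dual and equal to $A_\Lambda$.

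We now fix such a $t_0$. The fixed set of $M$ is finite, and it is non-empty because it contains the point with $\Lambda$ trivial.

*Signs.* At a reducible connection, the determinant line is oriented by the complex structure on the off-diagonal part. We claim that all these orientations come from one orientation over $\mathcal B$. For ordinary $SU(2)$ connections on a closed 4-manifold, Donaldson [5, §3] proves that the determinant line is orientable. He also proves that the orientations given by two splittings $\Lambda_i\oplus\Lambda_i^{-1}$ differ by $(-1)^{(c_1(\Lambda_1)-c_1(\Lambda_2))^2}$.

Our claim reduces to these results by excision. Let $\Omega\subset W^+$ be a regular neighbourhood of the union of $D$ and the end. Since $\pi_2(U(1))=0$, every based gauge transformation can be deformed to be the identity on $\Omega$. Since $H^2(\Omega)\cong\mathbb Z$, a torsion line bundle $\Lambda$ is trivial on $\Omega$. The resulting trivialization of $\Lambda\oplus\Lambda^{-1}$ extends over $W^+$, because $c_1(\Lambda)^2=0$.

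So every loop in $\mathcal B$, and a path joining the splittings for $L$ and $L\otimes\Lambda$, can be represented by connections which equal a fixed model on $\Omega$, trivial near $\partial\Omega$. By excision, orientations are transported along these families as they are along the corresponding families on $Z$ which are trivial on $\Omega\cap W$ and on the ball. Torsion classes have square zero, and the claim follows.

*Conclusion.* Near each fixed point, add a small, cut-off, complex-linear term of finite rank to the off-diagonal equation so as to make that point regular. This does not change the equation on the fixed locus. The zero set is compact and the action is free away from the fixed points, so a further small equivariant perturbation of finite rank makes the whole zero set regular. It stays compact because Fredholm maps are locally proper.

We obtain a closed oriented surface with a circle action. Its quotient is a compact oriented 1-manifold whose boundary is non-empty and consists of points of a single sign. This is impossible. $\square$

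## 3. The Borromean case

We first deduce Theorem 2 and Corollary 4 from Theorem 3. The knot $K(p,n)$ bounds an immersed disc in $B^4$ with $p$ positive double points. Blowing these up gives an embedded disc of square $-4p$. Attach a 2-handle along the knot with framing $4p$, and surger the resulting sphere of square zero. This gives a negative-definite filling of the $4p$ surgery. All larger slopes then have such fillings by [18].

In the other direction, suppose that $S^3_{j/q}(K)$ has a negative-definite filling, where $j$ and $q$ are positive and coprime. Let $K'$ be the cable of $K$ with slope $j/q$ and winding number $q$; if $q=1$, take $K'=K$. By [9], $S^3_{jq}(K')$ is the connected sum of $S^3_{j/q}(K)$ and a lens space. Lens spaces bound negative-definite plumbings, so $S^3_{jq}(K')$ also has a negative-definite filling.

Glue this filling to the orientation-reversed trace of the surgery, and remove the 0-handle of the trace. The result is negative definite, and in it the core of the 2-handle is a disc of square $-jq$ bounded by $K'$. If $K=J\,\#\,K(p,n)$ and $n$ is large, Theorem 3 gives $jq\ge4pq^2$, that is, $j/q\ge4p$. Together with monotonicity in the slope [18], this proves Theorem 2 and the first part of Corollary 4.

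For the second part, fix $p$ and use Theorem 2 to choose a genus-one knot $J'$ with $m(J')>8p$. Let $K=-J'\,\#\,K(p,n)$, where the minus sign denotes the concordance inverse. For large $n$ we have $m(K)>4p-1$. Since $J'$ is concordant to $-K\,\#\,K(p,n)$, subadditivity gives $m(-K)\ge m(J')-4p>4p$.

To prove Theorem 3 we apply Proposition 5 to $K=P(K(p,n))$. The group of the Borromean rings is generated by meridians $a,b,c$, subject to the relations that each commutes with its longitude, where

$$\lambda_a=[c,b^{-1}],\qquad\lambda_b=[a,c^{-1}],\qquad\lambda_c=[b,a^{-1}]$$

and $[y,z]=yzy^{-1}z^{-1}$. This is the Wirtinger presentation of the usual diagram with three-fold symmetry. By that symmetry and amphichirality, we may take all three meridian–longitude pairs to be positively oriented. The two surgeries kill $b\lambda_b^p$ and $c\lambda_c^n$, and the pattern is inserted along the first component.

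Let $Q$ be the solid torus glued in by the $1/n$ surgery, with meridian $c\lambda_c^n$ and longitude $\lambda_c$. Fix $s\in(0,\pi/2)$. Choose a smooth odd function $\psi$, non-decreasing and concave on $[0,\infty)$, with $\psi(y)=y$ near $0$ and $\psi(y)=s$ for $y\ge2$. Then $\psi(y)\le y$ for $y\ge0$, and $\psi(y)\ge sy/2$ on $[0,2]$. Put

$$g(v)=\int_0^v\bigl(ny-\psi(ny)\bigr)\,dy\qquad(|v|\le1),$$

and extend $g$ to a non-negative, even, periodic function. The resulting perturbation $\Phi$ is admissible; condition (b) holds because $\lambda_c$ is a commutator. What we need is the following estimate.

**Proposition 6.** *Fix $P$, $p$ and $s$. There is a constant $C$ with the following property. If $\theta$ is sufficiently small, and $n$ is sufficiently large in terms of $\theta$, then every critical point of $S-\Phi$ other than $B_0$ has critical value congruent modulo $4\pi\theta$ to*
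$$4pw^2\theta^2\sin^2s+\varepsilon,\qquad|\varepsilon|\le C\theta^4+4s/n .$$

*Proof of Theorem 3, given Proposition 6.* Choose $s$ with $4pw^2\sin^2s>4pw^2-\frac12$. Next choose $\theta=\pi/N$ so small that Proposition 6 applies, that $4pw^2\theta<2\pi$ and $C\theta^2<\frac18$, and that the Alexander polynomial of $P(\text{unknot})$ has no zero on the arc from $1$ to $e^{2i\theta}$. Finally take $n$ so large that Proposition 6 applies, that $4s/n<\theta^2/8$, and that $4pn\sin^2(w\theta)>1$.

The last inequality says that the Levine–Tristram form of $K(p,n)$ at $e^{2iw\theta}$ is negative definite. The satellite formulae [15] are
$$\Delta_K(\omega)\doteq\Delta_{P(\text{unknot})}(\omega)\,\Delta_{K(p,n)}(\omega^w),\qquad \sigma_K(\omega)=\sigma_{P(\text{unknot})}(\omega)+\sigma_{K(p,n)}(\omega^w).$$
They give $\Delta_K(e^{2i\theta})\ne0$ and $\sigma_K(e^{2i\theta})=-2$.

By our choices, every critical point other than $B_0$ has value strictly between $(4pw^2-1)\theta^2$ and $4\pi\theta$, modulo $4\pi\theta$. Proposition 5 therefore excludes discs of square $-r$ for all $r\le4pw^2-1$. $\square$

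It remains to prove Proposition 6. We begin with a description of the representations of the Borromean group that will occur. It is a form of the tangent rule for Borromean cone-manifolds (see [16]), and we derive the version we need. Write

$$a=\exp(u_1e_1),\qquad b=\exp(u_2e_2),\qquad c=\exp(u_3e_3),$$

where the $e_i$ are unit imaginary quaternions. Write the corresponding longitudes as $\exp(v_ie_i)$ with $|v_i|<\pi$, and put $z_i=\tan(v_i/2)$.

**Lemma 7.** *Let $0<u_1,u_2<\pi/4$, and suppose that $x=e_1\cdot e_2$ lies in $(-1,0)$. Define $e_3$ and $v_3<0$ by $[b,a^{-1}]=\exp(v_3e_3)$, so that*
$$\sin(v_3/2)=-\sqrt{1-x^2}\,\sin u_1\sin u_2 .\tag{5}$$
*Then there is exactly one $u_3\in(0,\pi/2)$ for which $a,b,c$ define a representation of the Borromean group. It is given by*
$$\cot u_3=\frac{\sqrt{1-x^2}}{|x|}\,R,\qquad R=\frac{\cos u_1\cos u_2}{\sqrt{1-(1-x^2)\sin^2u_1\sin^2u_2}},\tag{6}$$
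*and this representation has*
$$z_1=x\tan u_2,\qquad z_2=x\tan u_1 .\tag{7}$$

*Proof.* Let $b=b_0+\mathbf b$ and $c=c_0+\mathbf c$ be non-commuting unit quaternions, and put $\mathbf n=\mathbf b\times\mathbf c$. Then

$$[c,b^{-1}]=1+2\mathbf n\,c^{-1}b=1-2|\mathbf n|^2+2(b_0c_0+\mathbf b\cdot\mathbf c)\,\mathbf n+2\,\mathbf n\times(c_0\mathbf b-b_0\mathbf c).$$

The real part, after a cyclic permutation, gives (5). The inner products of the imaginary part with the basis $\mathbf b,\mathbf c,\mathbf n$ are $2|\mathbf n|^2$ times $b_0$, $c_0$ and $b_0c_0+\mathbf b\cdot\mathbf c$.

Now let $(i,j,k)$ be a cyclic permutation of $(1,2,3)$, with the $j$th and $k$th meridians not commuting. By the last calculation, the $i$th longitude equals $\exp(v_ie_i)$ if and only if

$$e_i\cdot e_j=z_i\cot u_j,\qquad e_i\cdot e_k=z_i\cot u_k,\qquad\det(e_1,e_2,e_3)=z_i(\cot u_j\cot u_k+e_j\cdot e_k).\tag{8}$$

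These equations hold for $i=3$ by definition. In particular the determinant is non-zero, so no two meridians commute. Put $T=x\tan u_1\tan u_2$. The first two equations for $i=2$ force $z_2=x\tan u_1$ and then $z_3=T\cot u_3$. By (5), the latter is equivalent to (6).

Conversely, define $u_3$ by (6), and put $z_i=T\cot u_i$ for $i=1,2$. The equations for $i=3$ and the definition of $T$ give
$$e_i\cdot e_j=T\cot u_i\cot u_j\quad(i\ne j),\qquad\det(e_1,e_2,e_3)=T(1+T)\cot u_1\cot u_2\cot u_3 .$$
These expressions are symmetric in the indices, so (8) holds for all three values of $i$. $\square$

*Proof of Proposition 6.* Throughout, the implied constants depend only on $P$ and $p$. In particular they do not depend on $n$. A critical point gives a representation of the group of $S^3\setminus(K\cup Q)$ in which the meridian $\mu$ of $K$ is conjugate to $e^{i\theta}$.

*The pattern contributes nothing.* For $y\in SU(2)$, let $|y|\in[0,\pi]$ be its angle. This function is subadditive and invariant under conjugation. The element $a$ is a product of a fixed number of conjugates of $\mu^{\pm1}$, so $|a|=O(\theta)$. Also
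$$|\lambda_b|,\,|\lambda_c|\le2|a|,\qquad|b|\le p\,|\lambda_b|,\qquad|\lambda_a|\le2|b|,$$
so all these angles are $O(\theta)$.

Let $G$ be the group of the complement of the pattern in its solid torus. It is normally generated by $\mu$ and $\lambda_a$. By compactness of $\operatorname{Hom}(G,SU(2))$, the restriction of our representation to $G$ is close to the trivial one when $\theta$ is small.

Extend $a,\lambda_a$ to a generating set $a,\lambda_a,y_1,\dots,y_d$ of $G$. Since $w\ne0$, the first two span $H_1(G;\mathbb Q)$. So there are $d$ relations whose matrix of exponent sums in the $y_i$ is non-singular. By the implicit function theorem, a representation near the trivial one is determined by the images of $a$ and $\lambda_a$. These images lie in a common maximal torus, so conjugation by that torus fixes the representation. The representation is therefore abelian on $G$. In particular $a=\mu^w$, and $u_1=\Theta$, where $\Theta=w\theta$.

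*The remaining critical points have $u_3=s$.* Since $|\lambda_c|$ is small, the condition $U=g'(V)$ on $Q$ becomes
$$\lambda_c=\exp(-\eta e_3),\qquad c=\exp(u_3e_3),\qquad u_3=\psi(n\eta),$$
where $e_3$ is chosen so that $\eta=-v_3\ge0$.

Suppose that $a$ and $b$ commute. Then $\eta=0$, so $c=1$, $\lambda_b=1$ and $b=1$, and the critical point is $B_0$.

Suppose from now on that they do not commute. Then $\eta>0$ and $0<u_3\le s$. Choose $e_2$ so that $u_2=|b|>0$. The angles are small, so the relation $b\lambda_b^p=1$ gives $u_2=-pv_2$. Thus $v_2<0$, and $a$ and $c$ do not commute. Equation (8) for $i=2$ gives $x=z_2\cot u_1<0$, so Lemma 7 applies.

In (6) we have $R=1+O(\theta^2)$. Writing $\sim$ for equality up to a factor $1+O(\theta^2)$, we find from (6), (7) and (5) that

$$|x|\sim\sin u_3,\qquad\sqrt{1-x^2}\sim\cos u_3,\qquad u_2\sim2p\,|x|\,\Theta,\qquad\eta\sim4p\,\Theta^2\sin u_3\cos u_3 .\tag{9}$$

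For small $\theta$ this gives $\eta\ge2p\,\Theta^2u_3\cos s$. If $n\eta\le2$, then $u_3=\psi(n\eta)\ge sn\eta/2$, and it follows that $1\ge pns\,\Theta^2\cos s$. This is false for large $n$. Hence $n\eta>2$ and $u_3=s$.

*The critical value.* We follow the method of Kirk and Klassen [11]. Join the representation of $B_0$ to the given one by a path of representations of the Borromean group, in three stages.

1. Keeping $b=c=1$, decrease $u_1$ from $\Theta$ to $0$.
2. Keeping $a=b=1$, move $c$ along a one-parameter subgroup to its value at the start of the third stage.
3. Keeping $e_1$ and $e_2$ fixed, take the representations of Lemma 7 with first two angles $(\tau\Theta,\tau u_2)$, for $0<\tau\le1$. Formulae (5), (6) and (8) show that this family extends smoothly to $\tau=0$.

Extend the path over the complement of the pattern by abelian representations. The meridian and longitude of $K$ then have angles $u_1/w$ and $wv_1$.

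Realize this path by flat connections on the complement of three solid tori: a neighbourhood of $K$ and the two surgery tori. Choose the connections to have constant diagonal form near the boundary. Extend them over the surgery tori by (2), with $(U,V)$ equal to $(u_2+pv_2,v_2)$ and $(u_3+nv_3,v_3)$. Extend them over the neighbourhood of $K$ by adding the singular term $i\theta\,d\phi_1/2\pi$ to (2), with $(U,V)=(u_1/w-\theta,\,wv_1)$.

This gives a path from $B_0$ to the critical point $B$. The form $\operatorname{tr}(F\wedge F)$ vanishes where the connections are flat. Since $S$ is defined using the reverse path, (3) gives

$$S(B)\equiv2\int(u_1-\Theta)\,dv_1+2\int(u_2+pv_2)\,dv_2+2\int(u_3+nv_3)\,dv_3\pmod{4\pi\theta}.\tag{10}$$

All the $v_i$ vanish during the first two stages, so only the third contributes. We take the three terms in turn. From here on, $u_2$ and $\eta$ without an argument denote the values at $B$.

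By (7), $dv_1/d\tau=2xu_2+O(\theta^3)$. So by (9) the first term is
$$-2x\,\Theta u_2+O(\theta^4)=4p\,\Theta^2\sin^2s+O(\theta^4).$$

In the second term, $\tau u_2+pv_2(\tau)$ is proportional to $\tau$ up to an error $O(\theta^3)$, and it vanishes at $\tau=1$. It is therefore $O(\theta^3)$ throughout. Since $dv_2/d\tau=O(\theta)$, the second term is $O(\theta^4)$.

In the third term, (5) gives $v_3=O(\theta^2)$. From (6) we have $du_3=-\frac12\sin(2u_3)\,d\log R$, so $du_3/d\tau=O(\theta^2)$. Integration by parts shows that the third term is $-2s\eta+n\eta^2+O(\theta^4)$.

Finally, $\Phi(B)=2g(\eta)=n\eta^2-2\int_0^\eta\psi(ny)\,dy$. Subtracting this from (10), we obtain

$$(S-\Phi)(B)\equiv4pw^2\theta^2\sin^2s-2\int_0^\eta\bigl(s-\psi(ny)\bigr)\,dy+O(\theta^4)\pmod{4\pi\theta}.$$

The integrand lies between $0$ and $s$, and it vanishes for $y\ge2/n$. The middle term therefore has absolute value at most $4s/n$, as required. $\square$
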